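# Robust capacity of Support Vector Machines: the simple perceptron is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many random patterns a Support Vector Machine with $D$ features can store when each pattern must keep its class under all input perturbations of length $r$. For Gaussian patterns and every feature map, this number is at most $\alpha_G(r)D$ to leading order, where $\alpha_G$ is Gardner's capacity at stability $r$. A simple perceptron with $D$ inputs reaches the bound, so it cannot be lowered at any $r$. The result is rigorous, holds at finite size, and requires no regularity of the features and no bound on the weights.

---

A *Support Vector Machine* (SVM) [1] sends its inputs through a fixed nonlinear map into a feature space, where it separates them by a hyperplane. More features allow it to store more patterns. It is less clear how many it can store safely, so that a perturbed pattern still receives the right class. Two classical results frame this question. Cover [2] showed that $D$ features store at most about $2D$ patterns with random classes, whatever the features, but his count ignores perturbations. Gardner [3] computed the number $\alpha_G(\kappa)D$ of patterns that a *simple perceptron* (SP) with $D$ inputs stores at distance $\kappa$ from its hyperplane. Her formula has since been proved [4,5], but it concerns linear features.

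Buhot and Gordon [6] applied the replica method to the SVMs defined on $N$ inputs by

$$\Phi(\xi)=\{\xi,\ \phi(\mathbf B_1\cdot\xi)\,\xi,\ \dots,\ \phi(\mathbf B_k\cdot\xi)\,\xi\},\tag{1}$$

with $\phi$ odd, the $\mathbf B_i$ orthonormal and $k\ll N$. They found a capacity of $2(k+1)N$ patterns. For $\phi=\mathrm{sign}$, they found that the margin in feature space equals that of an SP with $(k+1)N$ inputs. They also observed that this margin does not settle the tolerance to input noise, which depends strongly on $\phi$. Later work treated polynomial kernels [7] and proved Gaussian predictions for the margin of certain random features [8]. These margins are again measured in feature space.

Robustness in input space is the subject of the *law of robustness*, conjectured by Bubeck, Li and Nagaraj [9]. Bubeck and Sellke [10] proved it for classes with a Lipschitz parametrization by $D$ polynomially bounded weights. In our units, fitting $P$ noisy labels forces a Lipschitz constant of at least $\sqrt{P/D}$, up to constant and logarithmic factors. There are now versions for the input margin of classifiers [11] and for two-layer networks with unbounded weights [12], as well as refinements for particular features [13]. Several of these results reach well beyond SVMs. However, they fix only orders of magnitude, and do not locate the capacity when $P/D$ and the perturbation length are both of order one.

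We obtain the exact trade-off between the number of features, the number of patterns and the margin in input space, optimized over all feature maps and input dimensions. It is Gardner's curve. Thus Cover's universal bound extends from zero margin to every margin, and the scaling found in [6] for one machine limits the robustness of all of them. The proof first replaces the ball around each pattern by a random simplex. It then counts, by a topological argument, the dichotomies of the vertices that can be learned.

The training set consists of $P$ independent standard Gaussian vectors $\xi^\mu\in\mathbb R^N$, with independent unbiased classes $\tau^\mu=\pm1$. The feature map $\Phi:\mathbb R^N\to\mathbb R^D$ is any Borel function chosen before the data. A threshold counts as one constant feature. The *input margin* $r(\mathbf J)$ of a weight vector $\mathbf J\in\mathbb R^D$ is the supremum of the $r\ge0$ such that, for every $\mu$,

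$$\tau^\mu\,\mathbf J\cdot\Phi(x)>0\quad\text{for almost every }x\text{ with }|x-\xi^\mu|<r .$$

Ignoring null sets can only increase this margin, and so strengthens any upper bound on it. We set $r_{\max}=\sup_{\mathbf J}r(\mathbf J)$, which bounds what any learning rule can achieve. Unlike the margin in feature space, it is unchanged by invertible linear transformations of the features. For the SP below capacity, it is the usual maximal stability.

We write $G(t)=e^{-t^2/2}/\sqrt{2\pi}$, $H(t)=\int_t^\infty G$ and $t_\pm=\max(\pm t,0)$. Brackets denote averages, and $g$ is a standard Gaussian variable. Gardner's capacity is given by

$$m_j=\int_0^\infty t^j\,G(t-r)\,dt,\qquad \frac1{\alpha_G(r)}=m_2=(1+r^2)H(-r)+rG(r).\tag{2}$$

It decreases from $\alpha_G(0)=2$ to zero. We call $\kappa_G$ its inverse function, extended by $\kappa_G(\alpha)=0$ for $\alpha\ge2$. Our main result is the following.

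*For all $N,D,P\ge1$, all $r>0$ and $0<\varepsilon<1$, and every feature map $\Phi$, the condition $\alpha_G(r)D\le(1-\varepsilon)P$ implies*

$$\Pr(r_{\max}>r)\ \le\ 2\exp\Big[-\tfrac1{24}\big(\varepsilon\sqrt P-4\big)_+^2\Big].\tag{3}$$

We begin the proof by reducing to continuous features. Let $\Phi_\delta(x)$ be the average of $\Phi/(1+|\Phi|)$ over the ball of radius $\delta$ around $x$. This function is continuous. If $r_{\max}>r+\delta$, some $\mathbf J$ satisfies $\tau^\mu\mathbf J\cdot\Phi_\delta>0$ everywhere on the closed ball of radius $r$ around each $\xi^\mu$. We shall bound the probability of this last event by the right-hand side of (3), for any continuous feature map. Letting $\delta\to0$ then gives (3). Until the end of the proof, $\Phi$ is therefore continuous.

Consider a finite family of compact sets $A_\mu\subset\mathbb R^N$ with classes $\tau^\mu$, where empty sets are omitted. We call the family *learnable* if, for every choice of points $x_\mu\in A_\mu$, the origin lies outside the convex hull of the vectors $\tau^\mu\Phi(x_\mu)$. Balls that are correctly classified by some $\mathbf J$ form a learnable family. A learnable family remains so when its sets are shrunk or removed.

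The central step compares a ball with a curved simplex,

$$\Sigma(x_1,\dots,x_j)=\Big\{\sum_i u_ix_i:\ u_i\ge0,\ \sum_iu_i^2=1\Big\}.\tag{4}$$

We speak of a *Gaussian simplex* when the vertices $x_i$ are independent standard Gaussian vectors. Let $\zeta=Ug^2$, with $U$ uniform on $[0,1]$ and independent of $g$. Let $S_j$ be the sum of $j$ independent copies of $\zeta$, independent of the vertices, and put

$$M=\min\{j\ge1:S_j\ge r^2\}.$$

Writing $d(x,E)$ for the distance to a set, we claim that *for every closed $E\subset\mathbb R^N$ and standard Gaussian $x$,*

$$\Pr\big(d(x,E)<r\big)\ \ge\ \Pr\big(\Sigma(x_1,\dots,x_M)\cap E\ne\emptyset\big).\tag{5}$$

This inequality is a one-sided substitute, valid for arbitrary sets, for the Steiner formula of convex cones [14]. It is close in spirit to Gromov's waist inequality [15], which we do not use. Its proof combines the Gaussian rotation of Maurey and Pisier [16] with Rice's counting of upcrossings [17].

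We need one identity for the law of $\zeta$. Let $\Psi$ be its distribution function. Its density is $\psi(v)=2[G(\sqrt v)/\sqrt v-H(\sqrt v)]$ for $v>0$, and we set $\psi(v)=0$ for $v\le0$. Define $h(t)=\langle(t+g)_+\rangle$. For $\lambda>0$ and $\omega=\sqrt{1+\lambda}$,

$$\langle e^{-\lambda\zeta/2}\rangle=\int_0^1\frac{dU}{\sqrt{1+\lambda U}}=\frac2{1+\omega},\qquad 2\int_0^\infty e^{-\lambda t^2/2}h(t)\,dt=\frac{1+\omega}{\lambda}.\tag{6}$$

The second formula follows from $2h(t)=t+\langle|t+g|\rangle$, whose two terms contribute $1/\lambda$ and $\omega/\lambda$. Consequently,

$$2\int_0^\infty\psi(v-t^2)\,h(t)\,dt=1\qquad(v>0).\tag{7}$$

Indeed, by (6), both sides integrate to $2/\lambda$ against $e^{-\lambda v/2}dv$. The substitution $t=\sqrt v\sin\beta$ shows that the left side is continuous, so the identity holds at every $v>0$.

To prove (5) we may assume $E\ne\emptyset$. For $x\in\mathbb R^N$, introduce the closed set

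$$E[x]=\{z:\ x\cos\theta+z\sin\theta\in E\ \text{ for some }\theta\in[0,\pi/2]\}.$$

We first show that, for independent standard Gaussian vectors $x,x'$, an independent $\zeta$, and any $v>0$,

$$\Pr\big(d(x,E)^2<v\big)\ \ge\ \Pr(x\in E)+\Pr\big(x\notin E,\ \zeta+d(x',E[x])^2<v\big).\tag{8}$$

Put $x_\theta=x\cos\theta+x'\sin\theta$, $d_\theta=d(x_\theta,E)$ and $y(\theta)=v-d_\theta^2/\sin^2\theta$. Suppose that $x\notin E$. Moving $x'$ by a vector $e$ moves $x_\theta$ by $e\sin\theta$, so

$$d(x',E[x])=\inf_{0<\theta\le\pi/2}\frac{d_\theta}{\sin\theta}.$$

The function $y$ is locally Lipschitz on $(0,\pi/2]$ and tends to $-\infty$ as $\theta\to0$. It must therefore cross upwards every level below its supremum, which gives

$$\Psi\big(v-d(x',E[x])^2\big)=\Psi(\sup y)\le\int_0^{\pi/2}\psi(y)\,(\dot y)_+\,d\theta .\tag{9}$$

For a bounded continuous nonnegative function vanishing on $(-\infty,0]$ in place of $\psi$, this inequality follows from the chain rule. It extends to $\psi$ by monotone convergence.

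Almost everywhere we have

$$\dot y=\frac{2d_\theta}{\sin^2\theta}\,\big(d_\theta\cot\theta-\dot d_\theta\big).$$

At fixed $\theta$, the vectors $x_\theta$ and $\dot x_\theta$ are independent standard Gaussians. The distance to $E$ is 1-Lipschitz, hence almost surely differentiable at $x_\theta$. Conditionally on $x_\theta$, the derivative $\dot d_\theta$ is thus a centered Gaussian of variance at most one. By convexity, the conditional mean of $(d_\theta\cot\theta-\dot d_\theta)_+$ is at most $h(d_\theta\cot\theta)$.

We now average (9) over the event $x\notin E$, and drop this restriction on the right-hand side, which is nonnegative. Since $d_\theta$ has the law of $d=d(x,E)$ for every $\theta$, the last term of (8) is at most

$$\Big\langle\int_0^{\pi/2}\psi\Big(v-\frac{d^2}{\sin^2\theta}\Big)\,\frac{2d}{\sin^2\theta}\,h(d\cot\theta)\,d\theta\Big\rangle .$$

The integral vanishes if $d=0$. If $d>0$, the substitution $t=d\cot\theta$ turns it into $2\int_0^\infty\psi(v-d^2-t^2)h(t)\,dt$. By (7), this is one when $d^2<v$ and zero otherwise. The average is therefore $\Pr(0<d^2<v)$, and (8) follows.

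Inequality (8) can be iterated. Set $E_0=E$ and $E_j=E_{j-1}[x_j]$. By induction, $z\in E_j$ exactly when $\Sigma(x_1,\dots,x_j,z)$ meets $E$. Let $T$ be the first $j$ for which $\Sigma(x_1,\dots,x_j)$ meets $E$, possibly infinite, and define, with $S_0=0$,

$$a_j=\Pr\big(T>j,\ S_j+d(x_{j+1},E_j)^2<r^2\big).$$

Condition on $x_1,\dots,x_j$ and $S_j$, and apply (8) to $E_j$ with $v=r^2-S_j$ whenever this is positive. The result is

$$a_j\ge\Pr(T=j+1)\Pr(S_j<r^2)+a_{j+1}.$$

Since $\Pr(S_j<r^2)=\Pr(M>j)$, summation gives $a_0\ge\Pr(T\le M)$. This is (5).

We apply (5) to one pattern at a time. Fix all the classes and all the sets $A_\nu$ with $\nu\neq\mu$. Let $E$ be the set of points $x$ for which the family completed by $A_\mu=\{x\}$ is not learnable. By continuity and compactness, $E$ is closed. The family completed by a compact $A_\mu$ is learnable exactly when $A_\mu$ avoids $E$. Hence replacing the ball around $\xi^\mu$ by an independent Gaussian simplex with $M$ vertices cannot decrease the probability of learnability. After $P$ replacements,

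$$\Pr(\text{the }P\text{ balls are learnable})\le\pi_P .\tag{10}$$

Here $\pi_p$ is the probability that $p$ independent Gaussian simplices are learnable, when their classes are independent and unbiased and their numbers of vertices are independent copies of $M$. It is nonincreasing in $p$.

All vertices of a simplex share one class, so a counting argument cannot yet be applied to them. This obstacle is removed by the particular law of $M$, which is

$$\Pr(M=j)=\frac1r\int_0^\infty t\,G(t+r)\,\frac{(2rt)^j}{j!}\,dt,\qquad j\ge1 .\tag{11}$$

To check (11), integrate both sides against $re^{-\lambda r^2/2}dr$. The left side is $\Pr(S_{j-1}<r^2)-\Pr(S_j<r^2)$, and by (6) its transform is

$$\frac1\lambda\Big(\frac2{1+\omega}\Big)^{j-1}\Big(1-\frac2{1+\omega}\Big)=\frac{2^{j-1}}{(1+\omega)^{j+1}} .$$

On the right, substitute $r=a/t$ and use $\int_0^\infty G(t)e^{-\omega^2a^2/2t^2}dt=\frac12e^{-\omega a}$. This gives

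$$\frac12\int_0^\infty\frac{(2a)^j}{j!}\,e^{-(1+\omega)a}\,da=\frac{2^{j-1}}{(1+\omega)^{j+1}} .$$

Both sides of (11) are continuous in $r>0$, so they agree.

Now draw $t>0$ with density $tG(t-r)/m_1$, set $\ell=2rt$, and let $K$ be a Poisson variable of mean $\ell$. Since $G(t-r)e^{-2rt}=G(t+r)$, Eq. (11) shows that

$$\Pr(K=j)=\vartheta\,\Pr(M=j)\quad(j\ge1),\qquad \vartheta=\frac r{m_1},\qquad \langle\ell\rangle=2\vartheta\,m_2 .\tag{12}$$

In particular $\vartheta=\Pr(K\ge1)\le1$. Gardner's integral $m_2$ has appeared as half the mean number of vertices, $\langle M\rangle=2m_2$.

We perform $L=\lfloor P/\vartheta\rfloor\ge P$ independent *trials*. Trial $a$ consists of an unbiased class $\tau_a$, an independent intensity $\ell_a$ distributed as $\ell$, and a Gaussian simplex with a Poisson number of vertices of mean $\ell_a$. By (12), the nonempty trials are simplices of the kind that defines $\pi_p$. Their number is binomial with mean $L\vartheta\le P$. A binomial median lies between the floor and the ceiling of the mean [18], so this number is at most $P$ with probability at least $1/2$. Therefore

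$$\pi_P\le2\Pr(\text{the }L\text{ trials are learnable}).\tag{13}$$

Condition on all the $\tau_a$ and $\ell_a$. Sort the intensities within each class in decreasing order, and pair the $b$-th positive trial with the $b$-th negative one. Discard the unpaired trials. In each pair, delete vertices independently from the trial of larger intensity, so that both have the smaller intensity $\ell_b^*$. These operations preserve learnability. If $n_\pm(t)$ is the number of trials of class $\pm1$ with $\ell_a>t$, then

$$W=\sum_b\ell_b^*=\int_0^\infty\min\{n_+(t),n_-(t)\}\,dt .\tag{14}$$

The two simplices of pair $b$ can now be generated differently. Draw a Poisson number of Gaussian points, of mean $2\ell_b^*$, and give each point an independent unbiased sign $\sigma_i$. The positive points span one simplex, and the negative points span the other. The total number $n$ of points is Poisson with mean $2W$. The classes have thus been moved from the simplices to their vertices.

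We next fix the $n$ points and their division into pairs, and count the sign vectors $\sigma\in\{\pm1\}^n$ that give a learnable family. For $u\in[0,\infty)^n$, let $u_b$ be its restriction to the points of pair $b$. Define

$$Q_b(u)=|u_b|\ \Phi\Big(\sum_{i\in b}u_ix_i/|u_b|\Big),\qquad F(z)=\sum_b\big[Q_b(z_+)-Q_b(z_-)\big],\tag{15}$$

where $Q_b(u)=0$ if $u_b=0$, and $z_\pm$ are taken componentwise. This is the construction behind the topological Radon theorem [19]. The map $F:\mathbb R^n\to\mathbb R^D$ is odd. It is also continuous, because $\Phi$ is bounded on each simplex.

Suppose that $F(z)=0$ for some $z\ne0$ with $\sigma_iz_i\ge0$ for all $i$. Then (15) is a vanishing combination of signed feature vectors, with nonnegative coefficients that are not all zero. It uses at most one point from each simplex defined by $\sigma$. Hence $\sigma$ is not learnable.

Take any set $I$ of $D+1$ indices. The Borsuk–Ulam theorem states that an odd continuous map from the unit sphere of $\mathbb R^{D+1}$ to $\mathbb R^D$ has a zero. Thus $F(z)=0$ for some $z\neq0$ supported on $I$. Choose signs on $I$ compatible with those of $z$. No learnable $\sigma$ takes these values on $I$, so the learnable sign vectors never realize all $2^{D+1}$ patterns on $D+1$ coordinates. By the Sauer–Shelah lemma [20], a family with this property has at most $\sum_{i\le D}\binom ni$ members.

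The probability of learnability is therefore at most the probability that $n$ fair coins show no more than $D$ heads. Given $W$, the number of heads is a Poisson variable $Y$ of mean $W$. Combining this with (13), we obtain, for $0<s<1$,

$$\pi_P\le2\Pr(Y\le D)\le2\,(1-s)^{-D}\,\langle e^{-sW}\rangle .\tag{16}$$

Neither the features nor the input dimension appear on the right.

It remains to show that $W$ is not much smaller than $V=Pm_2=P/\alpha_G(r)$. Integration by parts gives $m_{j+1}=rm_j+jm_{j-1}$ for $j\ge1$. Together with $m_1^2\le m_0m_2$ and $m_0\le m_2$, this yields

$$m_1m_3=(m_2-m_0)m_2+2m_1^2\le2m_2^2,\qquad m_1^2m_4=(rm_1)(m_1m_3)+3m_1^2m_2\le5m_2^3 .$$

The variable $X=\ell/\langle\ell\rangle$ thus has $\langle X^2\rangle\le2$ and $\langle X^3\rangle\le5$, uniformly in $r$. The Cauchy–Schwarz inequality with weight $(1+t)^2$ then gives

$$\int_0^\infty\sqrt{\Pr(X>t)}\,dt\le\big\langle X+X^2+X^3/3\big\rangle^{1/2}<\sqrt5 .$$

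In (14) we write $2\min(n_+,n_-)=n_++n_--|n_+-n_-|$ and use $\langle(n_+-n_-)^2\rangle=L\Pr(\ell>t)$. By (12), the quantity $L\langle\ell\rangle/2=L\vartheta m_2$ lies between $V(1-1/P)$ and $V$. Since $L\ge P$,

$$\langle W\rangle\ge\frac{L\langle\ell\rangle}2\Big(1-\sqrt{5/L}\Big)\ge V\Big(1-\frac4{\sqrt P}\Big).\tag{17}$$

For the fluctuations, reveal the pairs $(\tau_a,\ell_a)$ one by one. Let $W^{(a)}$ be the value of (14) without trial $a$, so that $0\le W-W^{(a)}\le\ell_a$. Let $Z_a\in[0,\ell_a]$ be the conditional mean of $W-W^{(a)}$ given the first $a$ trials. As $W^{(a)}$ does not involve trial $a$, the $a$-th martingale increment of $W$ is $Z_a$ minus its conditional mean given the earlier trials.

The inequality $e^{-x}\le1-x+x^2/2$, valid for $x\ge0$, bounds the conditional Laplace transform of this increment by $\exp(s^2\langle\ell^2\rangle/2)$. Moreover, $L\langle\ell^2\rangle/2\le L\langle\ell\rangle^2\le4V^2/P$. Hence

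$$\langle e^{-sW}\rangle\le\exp\big(-s\langle W\rangle+4s^2V^2/P\big).\tag{18}$$

Put $\varepsilon'=\varepsilon-4/\sqrt P$. We may assume $\varepsilon'>0$, since (3) is otherwise trivial. The hypothesis reads $D\le(1-\varepsilon)V$. Also $V\le2V^2/P$, because $m_2\ge1/2$, and $-\ln(1-s)\le s+s^2$ for $s\le1/2$. Equations (16)–(18) then give

$$\pi_P\le2\exp\big(-s\varepsilon'V+6s^2V^2/P\big).$$

The choice $s=\varepsilon'P/(12V)\le1/6$ yields $\pi_P\le2e^{-\varepsilon'^2P/24}$. With (10), this completes the proof of (3).

We turn to the consequences for the capacity and the margin. Let $P,D\to\infty$ with $P/D\to\alpha\in(0,\infty)$. By (3), for any sequence of input dimensions and feature maps,

$$r_{\max}\le\kappa_G(\alpha)+o(1)\quad\text{in probability}.\tag{19}$$

Conversely, let $\kappa>0$ and $\alpha<\alpha_G(\kappa)$. It is known that, for Gaussian patterns in $\mathbb R^D$, a unit vector with $\tau^\mu\mathbf J\cdot\xi^\mu\ge\kappa$ for all $\mu$ exists with probability tending to one [5]. For $D\le N$, the SP on the first $D$ inputs therefore achieves equality in (19).

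*The largest capacity per feature at input margin $r$, over all SVMs, is exactly $\alpha_G(r)$.* Taking $\varepsilon$ of order $P^{-1/2}$ in (3) shows that the excess over $\alpha_G(r)D$ is at most of order $\sqrt P$ patterns.

For the machines (1), $D=(k+1)N$, and (19) bounds the input margin by $\kappa_G\big(P/[(k+1)N]\big)$. This holds for every $\phi$ and all $\mathbf B_i$, and $k$ may grow with $N$. The bound is the function that Buhot and Gordon obtained for the margin in feature space when $\phi=\mathrm{sign}$. It vanishes at their capacity $P/N=2(k+1)$.

Since (3) is uniform in $r$, it also covers $D\gg P$. We have $\alpha_G(r)\le1/r^2$, and a function $\mathbf J\cdot\Phi$ with Lipschitz constant $\Lambda$ that takes the values $\tau^\mu$ at the patterns has input margin at least $1/\Lambda$. Outside an event whose probability is bounded as in (3), every such function satisfies

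$$\Lambda\ge\sqrt{(1-\varepsilon)P/D}\,.$$

For interpolation by SVMs, this is the law of [10] with constant one, with no logarithm, and with no condition on the parametrization.

The bound also limits the tolerance to noise. Following [6], corrupt each pattern after learning by Gaussian noise of variance $\Delta^2$ per component. Let $\epsilon_t$ be the mean fraction of errors, counting a zero output as an error. For a fixed training set and fixed weights,

$$\lim_{\Delta\to0}\,\big(-2\Delta^2\ln\epsilon_t\big)=r(\mathbf J)^2 .\tag{20}$$

Indeed, an error almost surely requires a noise vector of length at least $r(\mathbf J)$. In the other direction, for any $r'>r(\mathbf J)$ some pattern has a set of errors of positive volume within distance $r'$, and the noise density on that set is at least $(2\pi\Delta^2)^{-N/2}e^{-r'^2/2\Delta^2}$. By (19), the decay $\exp(-\kappa_G^2/2\Delta^2)$, found in [6] for the SP, is thus the fastest available to any SVM with the same ratio $P/D$. Here $\Delta\to0$ is taken before the thermodynamic limit, whereas [6] uses the opposite order.

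Above the capacity, the failure is not confined to a few patterns. Assume $\alpha_G(r)D\le(1-\varepsilon)P$, and choose $0<c\le1/2$ with $c\ln(e/c)\le\varepsilon^2/200$. There are at most $e^{\varepsilon^2P/200}$ ways to delete $\lfloor cP\rfloor$ patterns. Each remaining set satisfies the hypothesis of (3) with $\varepsilon/2$, so it has margin above $r$ with probability at most $\exp[-\varepsilon^2P/192+O(\sqrt P)]$. Except with exponentially small probability, every weight vector therefore leaves more than $cP$ patterns within distance $r$ of an input that it assigns to the wrong class. The same union bound shows that (19) still holds if $\Phi$ is selected, after seeing the data, from a fixed list of $e^{o(P)}$ candidates.

In conclusion, Gardner's formula is a universal and optimal bound on the number of patterns per feature that an SVM can store robustly. Nonlinear features can increase the number of weights, but they cannot make a weight more effective against input perturbations than it is in the simple perceptron. The bound holds for all $D$ and $N$. We have shown that it is attained for $D\le N$, and the best possible capacity under the further restriction $D\gg N$ remains open. Kernels with infinitely many features, features that are themselves trained, and classes given by a structured teacher lie outside the present result.

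---

[1] V. Vapnik, *The Nature of Statistical Learning Theory* (Springer, 1995).

[2] T. M. Cover, IEEE Trans. Electron. Comput. **14**, 326 (1965).

[3] E. Gardner, J. Phys. A **21**, 257 (1988).

[4] M. Shcherbina and B. Tirozzi, Commun. Math. Phys. **234**, 383 (2003).

[5] M. Stojnic, *Another look at the Gardner problem*, arXiv:1306.3979, Sec. 2.

[6] A. Buhot and M. B. Gordon, *Learning properties of Support Vector Machines*, arXiv preprint (February 1998); see also J. Phys. A **34**, 4377 (2001).

[7] R. Dietrich, M. Opper and H. Sompolinsky, Phys. Rev. Lett. **82**, 2975 (1999).

[8] A. Montanari, F. Ruan, B. Saeed and Y. Sohn, arXiv:2310.00176.

[9] S. Bubeck, Y. Li and D. Nagaraj, *A law of robustness for two-layers neural networks*, Proc. COLT (2021).

[10] S. Bubeck and M. Sellke, *A universal law of robustness via isoperimetry*, arXiv:2105.12806.

[11] J. von Berg, A. Fono, M. Datres, S. Maskey and G. Kutyniok, arXiv:2603.02806.

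[12] Y. Shmalo, arXiv:2607.07778.

[13] E. Dohmatob, arXiv:2106.02630; S. Bombari, S. Kiyani and M. Mondelli, arXiv:2302.01629.

[14] M. B. McCoy and J. A. Tropp, Discrete Comput. Geom. **51**, 926 (2014).

[15] M. Gromov, Geom. Funct. Anal. **13**, 178 (2003); for odd maps, A. Akopyan and R. Karasev, arXiv:1808.07350.

[16] G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. **1206**, 167 (1986).

[17] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945).

[18] R. Kaas and J. M. Buhrman, Statist. Neerlandica **34**, 13 (1980).

[19] E. G. Bajmóczy and I. Bárány, Acta Math. Acad. Sci. Hungar. **34**, 347 (1979).

[20] N. Sauer, J. Combin. Theory A **13**, 145 (1972); S. Shelah, Pacific J. Math. **41**, 247 (1972).
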